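\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmo}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\def\KH{\mathrm{KH}}
\def\H{\mathrm{H}}
\def\D{\mathrm{D}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\a{\mathfrak a}
\def\X{\mathfrak X}
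\def\OO{\mathcal O}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\red{\mathrm{red}}

\begin{document}

\title[Summands of syzygies over Golod rings]{Indecomposable summands of syzygies of the residue field of a Golod ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Henselian Golod local ring with embedding dimension $e$ and residue field $k$.
We count the indecomposable modules that occur as direct summands of syzygies of $k$.
If $k$ is algebraically closed, their number is $1+\chi(X)$, where $X$ is the projective scheme defined by the quadratic parts of the equations of $R$ and $\chi$ is the Euler characteristic.
For every $k$ their number is at most $e+1$, as conjectured by Cuong, Dao, Eisenbud, Kobayashi, Polini and Ulrich.
\end{abstract}
\maketitle

\section{Introduction}

In this paper local rings are commutative and Noetherian, and modules over them are finitely generated.
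For a local ring $(R,\m,k)$ we write $\Omega^nk$ for the $n$th syzygy in the minimal free resolution of $k$.

The direct summands of the modules $\Omega^nk$ reflect the singularity of $R$.
Dutta \cite{Dutta} showed that a non-zero summand of finite projective dimension forces $R$ to be regular.
Takahashi \cite{Takahashi} asked whether a non-zero summand of finite G-dimension forces $R$ to be Gorenstein.
He proved this for $n\le2$, and he determined the complete Gorenstein rings for which $\Omega^1k$ or $\Omega^2k$ is decomposable.
Ferraro \cite{Ferraro} has recently answered Takahashi's question for all $n$.

These results tell us which modules cannot be summands.
Much less is known about the summands that do occur.
The main source of decomposable syzygies is the following theorem \cite[Theorem 1.1]{CDEKPU}, whose converse is proved in \cite{CK}.

\begin{thmo}[Cuong--Dao--Eisenbud--Kobayashi--Polini--Ulrich]
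Let $R$ be a Golod ring of embedding dimension $e$, and let $h_j$ be the dimension of its $j$th Koszul homology.
Then $\Omega^{e+1}k\cong\bigoplus_{j=0}^{e-1}(\Omega^jk)^{h_{e-j}}$.
\end{thmo}

Thus every syzygy is a direct sum of copies of $\Omega^0k,\dots,\Omega^ek$.
Each of these may split further, and the theorem does not say into how many pieces.
The same authors found all the pieces for $e\le2$, and on the basis of computer experiments they proposed the following.\footnote{The introduction of \cite{CDEKPU} says ``embedding codimension $e$'' at this point. In the results of that paper $e$ is the embedding dimension, and we read it so.}

\begin{conj}
Over a Golod ring of embedding dimension $e$, there are at most $e+1$ indecomposable modules of which every syzygy of $k$ is a direct sum.
\end{conj}

We prove this conjecture for Henselian rings, in particular for complete ones, and we find the exact number of modules.
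The Henselian hypothesis guarantees the Krull--Schmidt theorem; for other Golod rings our results apply to the completion.
There is no restriction on the depth or the characteristic, and $R$ need not contain a field.

Let $\sigma(R)$ be the number of isomorphism classes of indecomposable direct summands of the modules $\Omega^nk$ with $n\ge0$.
Put $S=\Sym_k(\m/\m^2)$, and let $J\subseteq S$ be the ideal generated by the kernel of $\Sym^2(\m/\m^2)\to\m^2/\m^3$.
We call
$$
X=\Proj(S/J)\subseteq\PP^{e-1}_k
$$
the \emph{quadratic scheme} of $R$.
We write $\chi(X)$ for the $\ell$-adic Euler characteristic of $X$ over an algebraic closure of $k$; for $k=\mathbb C$ this is the topological one.
We set $\dim\emptyset=-1$.

The paper is arranged as follows.
Section 2 collects what we need on filtered complexes, minimal models, homotopy K-theory and small projective schemes.
In Section 3 we identify the indecomposable summands other than $k$ with a basis of the homotopy K-group $\KH_0(X)$.
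This gives our first result.

\begin{thma}
Let $(R,\m,k)$ be a Henselian Golod local ring with embedding dimension $e$ and quadratic scheme $X$.
\begin{enumerate}
\item[$(1)$] One has $\sigma(R)=1+\rank\KH_0(X)$. Each of these $\sigma(R)$ modules is a direct summand of $\Omega^nk$ for some $n\le\dim X+1$.
\item[$(2)$] One has
$$
\sigma(R)\le1+\chi(X)\le e+1,
$$
and the first inequality is an equality if $k$ is algebraically closed.
\end{enumerate}
\end{thma}

In particular, $\sigma(R)$ depends only on the quadratic parts of the equations of $R$.
We then determine the rings which attain the bound.

\begin{thmb}
In Theorem A, suppose that $k$ is algebraically closed.
The following are equivalent:
\begin{enumerate}
\item[$(1)$] $\sigma(R)=e+1$;
\item[$(2)$] $X_\red$ spans $\PP^{e-1}$, and each of its irreducible components is a linear space, a cone over a smooth quadric of even dimension, or a cone over a Segre variety $\PP^1\times\PP^n$.
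\end{enumerate}
\end{thmb}

Here a variety counts as a cone over itself.
The idea of the proof is that $X$ carries a derived structure on which the syzygies of $k$ become a generator without positive self-extensions.
This generator has the same indecomposable summands as the syzygies, except for $k$, and K-theory counts them.
For a regular ring it is Beilinson's tilting bundle \cite{Beilinson}.
That truncations of a graded algebra give tilting objects is an idea of Yamaura \cite{Yamaura} and of Buchweitz, Iyama and Yamaura \cite{BIY}; our generator is Koszul dual to such truncations.
The bound $\chi(X)\le e$ rests on the classification of small algebraic sets by Eisenbud, Green, Hulek and Popescu \cite{EGHP}.

\section{Preliminaries}

This section fixes the conventions and states the results that we quote.

\subsection{Graded and filtered complexes}

Complexes are indexed homologically, and $\Sigma$ is the suspension.
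A \emph{graded} complex has a second grading, the \emph{weight}, which the differential preserves.
The twist $N(j)$ has in weight $w$ what $N$ has in weight $w+j$.
An element of degree $i$ and weight $w$ is said to have \emph{order} $w-i$.
Thus a differential raises the order by one, while $\Sigma$ and the twist $(1)$ each lower it by one.
For graded DG modules $N,N'$ over a graded DG algebra $C$, we denote by $\Hom_C(N,N')$ the graded complex spanned by the $C$-linear maps that are homogeneous for both gradings.

By a \emph{filtered complex} we mean a complex $L=F^0L\supseteq F^1L\supseteq\cdots$ such that each $L_i$ is separated and complete and $\partial F^mL\subseteq F^{m+1}L$ for all $m$.
Then $\gr L$ is a graded complex, with $F^mL_i/F^{m+1}L_i$ in degree $i$ and order $m$.

\begin{lem}\label{lift}
Let $L$ be a filtered complex.
\begin{enumerate}
\item[$(1)$] Let $m\ge1$. If $\H_i(\gr L)$ vanishes in all orders $\ge m$, then each cycle in $F^mL_i$ is the boundary of an element of $F^{m-1}L_{i+1}$.
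\item[$(2)$] Let $m\ge0$. If $\H_{i-1}(\gr L)$ vanishes in all orders $\ge m+2$, then each cycle of $\gr L$ of degree $i$ and order $m$ is the class of a cycle in $F^mL_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a cycle $z\in F^mL_i$ there is $u_0\in F^{m-1}L_{i+1}$ with $z-\partial u_0\in F^{m+1}L_i$.
Repeating this, we get $u_j\in F^{m-1+j}L_{i+1}$ with $z=\partial(\sum_ju_j)$.

(2) Lift the given cycle to $z\in F^mL_i$.
Then $\partial z$ is a cycle in $F^{m+2}L_{i-1}$, so (1) gives $u\in F^{m+1}L_i$ with $\partial u=\partial z$.
The cycle $z-u$ has the required class.
\end{proof}

\begin{lem}\label{order}
Let $C$ be a graded DG $k$-algebra which lives in orders $\ge0$ and is equal to $k$ in order $0$.
Let $N$ be a semifree graded DG $C$-module with a basis of order $m$, and let $Z$ be a graded DG $C$-module whose homology lives in orders $\le r$.
Then the homology of $\Hom_C(N,Z)$ lives in orders $\le r-m$.
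\end{lem}

\begin{proof}
In the part of $Z$ of order $r$, choose a homogeneous $k$-linear complement $W$ to the cycles.
The sum $Z'$ of $W$ and of the parts of order $>r$ is an acyclic DG submodule.
Since $N$ is semifree, we may replace $Z$ by $Z/Z'$.
Then $\Hom_C(N,Z)$ itself lives in orders $\le r-m$.
\end{proof}

\subsection{Minimal models}\label{models}

Let $R$ be complete, and write $R=Q/I$, where $(Q,\n)$ is a complete regular local ring of dimension $e$ and $I\subseteq\n^2$.
Put $h_j=\dim_k\Tor^Q_j(R,k)$, and let $\beta_n$ be the $n$th Betti number of $k$ over $R$.
The ring $R$ is \emph{Golod} if
$$
\sum_{n\ge0}\beta_nt^n=\frac{(1+t)^e}{1-\sum_{j\ge1}h_jt^{j+1}}.
$$
An arbitrary local ring is Golod if its completion is.

We use the \emph{minimal model} $P=Q[Y]\to R$; see \cite[Sections 7.1 and 7.2]{Avramov}.
It is a quasi-isomorphism of DG $Q$-algebras.
Here $Y=\bigsqcup_{i\ge1}Y_i$, where $Y_i$ is a finite set of variables of degree $i$, exterior for odd $i$ and polynomial for even $i$.
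One has $\partial Y\subseteq\a^2$ for the ideal $\a=\n P+(Y)$, and
\setcounter{thm}{1}
\begin{equation}\label{product}
\sum_{n\ge0}\beta_nt^n=(1+t)^e\,\frac{\prod_{i\text{ even}}(1+t^{i+1})^{|Y_i|}}{\prod_{i\text{ odd}}(1-t^{i+1})^{|Y_i|}}.
\end{equation}

The powers of $\a$ make $P$ a filtered complex.
We call $C=\gr P$ the \emph{quadratic model} of $R$.
As an algebra it is $S[Y]$, where $S=\gr_\n Q=\Sym_k(\m/\m^2)$.
The linear forms of $S$ and the variables $Y$ all have order one, and the differential of $C$ is the quadratic part of that of $P$.
In particular $\H_0(C)=S/J$.
Put $\overline C=C\otimes_Sk=\gr(P\otimes_Qk)$.

\begin{lem}\label{diagonal}
Both $\Tor^C(k,k)$ and $\Tor^{\overline C}(k,k)$ live in order $0$.
Their Hilbert series are $\sum_n\beta_nt^n$ and $(1+t)^{-e}\sum_n\beta_nt^n$ respectively.
\end{lem}

\begin{proof}
First forget the differential of $C$.
Then $C$ is a tensor product of polynomial and exterior algebras on generators of order one.
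Its Tor is the tensor product of the exterior and divided power algebras on the suspended generators.
These have order $0$, and the Hilbert series is \eqref{product}.
Now filter the bar construction of $C$ by the sum of the orders of the tensor factors.
This filtration is finite in each weight, so it gives a convergent spectral sequence from the Tor just computed to $\Tor^C(k,k)$.
The differentials raise the order by one, so they vanish.
The same argument applies to $\overline C$.
\end{proof}

\subsection{Homotopy K-theory}

We write $\KH$ for Weibel's homotopy K-theory \cite{Weibel}, extended to DG categories as in \cite[Section 3]{LT}.
For a DG algebra or a derived scheme it is by definition the homotopy K-theory of the category of perfect complexes.
Derived schemes are understood in the spectral sense, so that commutative DG algebras in degrees $\ge0$ can serve as charts in any characteristic.

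\begin{lem}\label{kh}
\begin{enumerate}
\item[$(1)$] {\rm\cite{Weibel}} For smooth varieties and for semisimple rings, $\KH$ agrees with $K$-theory.
\item[$(2)$] {\rm\cite[Corollary 3.5 and Proposition 3.14]{LT}} Let $\Lambda$ be a DG algebra with $\H_i(\Lambda)=0$ for $i<0$, and let $\mathfrak r$ be a nilpotent two-sided ideal of $\H_0(\Lambda)$. Then $\KH(\Lambda)\to\KH(\H_0(\Lambda)/\mathfrak r)$ is an equivalence.
\item[$(3)$] {\rm\cite{TT}, \cite[Appendix A]{CMNN}} $\KH$ has the Mayer--Vietoris property for open covers of quasi-compact quasi-separated derived schemes.
\item[$(4)$] {\rm\cite{Cisinski}} Let $Z'\to Z$ be a proper morphism of schemes of finite type over a field. Suppose that it is an isomorphism outside a closed subscheme $W\subseteq Z$, and let $W'$ be the preimage of $W$. There is a long exact sequence
$$
\cdots\to\KH_{i+1}(W')\to\KH_i(Z)\to\KH_i(Z')\oplus\KH_i(W)\to\KH_i(W')\to\cdots.
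$$
\end{enumerate}
\end{lem}

\subsection{Small schemes}

In this subsection $k$ is algebraically closed.
A closed subscheme $Z\subseteq\PP^N$ is \emph{small} if the map $\H^0(\OO_\Lambda(1))\to\H^0(\OO_{Z\cap\Lambda}(1))$ is surjective for every linear subspace $\Lambda$ such that $Z\cap\Lambda$ is finite.
If $Z$ is small, then so is $Z_\red$.
We write $\langle Z\rangle$ for the linear span of $Z$ and put $s(Z)=\dim\langle Z\rangle+1$.

\begin{thm}[Eisenbud--Green--Hulek--Popescu {\cite[Theorem 0.4]{EGHP}}]\label{eghp}
Let $Z$ be reduced and small.
Then each irreducible component of $Z$ has minimal degree in its span, and the components can be numbered $Z_1,\dots,Z_m$ so that for $1<i\le m$
$$
(Z_1\cup\dots\cup Z_{i-1})\cap Z_i=\langle Z_1\cup\dots\cup Z_{i-1}\rangle\cap\langle Z_i\rangle.
$$
\end{thm}

By the theorem of Del Pezzo and Bertini \cite{EH}, a variety of minimal degree is a cone over one of the smooth varieties $B$ in the table below.
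We define its \emph{defect} $\delta$ by the last column.
$$
\begin{array}{l|c|c|c}
B&s(B)&\chi(B)&\delta=s(B)-\chi(B)\\\hline
\PP^n&n+1&n+1&0\\
\text{quadric of even dimension }n&n+2&n+2&0\\
\text{quadric of odd dimension }n&n+2&n+1&1\\
\text{scroll }S(a_1,\dots,a_n),\ a_i\ge1&\sum(a_i+1)&2n&\sum(a_i-1)\\
\text{Veronese surface}&6&3&3
\end{array}
$$

\begin{prop}\label{euler}
Let $Z$ be reduced and small, with irreducible components $Z_1,\dots,Z_m$.
Then $\KH_0(Z)$ is finitely generated, and
$$
\rank\KH_0(Z)=\chi(Z)=s(Z)-\sum_{i=1}^m\delta(Z_i).
$$
\end{prop}

\begin{proof}
Write $\rho(-)=\rank\KH_0(-)$.
Each $B$ in the table is smooth and has a decomposition into affine cells.
So $\KH_0(B)=K_0(B)$ is free, and $\rho(B)$ and $\chi(B)$ both equal the number of cells.

Let $Z$ be the cone over $B$ with vertex $W=\PP^{v-1}$, where $v\ge1$.
The blow-up $Z'$ of $Z$ along $W$ is a $\PP^v$-bundle over $B$, and the preimage $W'=B\times W$ of $W$ is a projective subbundle.
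By the projective bundle theorem, $\KH_*(Z')\to\KH_*(W')$ is surjective.
So the sequence in Lemma \ref{kh}(4) breaks into short exact sequences, and
$$
\rho(Z)=(v+1)\rho(B)+v-v\rho(B)=\rho(B)+v.
$$
Also $s(Z)=s(B)+v$, and $\chi(Z)=\chi(B)+v$ because $Z\setminus W$ is a vector bundle over $B$.
This settles the case $m=1$.

For $m>1$, number the components as in Theorem \ref{eghp} and put $W=Z_1\cup\dots\cup Z_{m-1}$.
Then $W'=W\cap Z_m$ is a linear space, possibly empty.
The restriction map $\KH_*(\PP^N)\to\KH_*(W')$ is surjective and factors through $\KH_*(Z_m)$.
Lemma \ref{kh}(4), applied to $Z_m\to Z$, therefore gives $\rho(Z)=\rho(W)+\rho(Z_m)-s(W')$.
The same formula holds with $\chi$ or $s$ in place of $\rho$, and we conclude by induction on $m$.
\end{proof}

\section{Main results}

We first show that the quadratic model of a Golod ring behaves like a graded ring with a $2$-linear resolution.
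We then study the derived scheme that it defines, and finally we return to modules over $R$.

\subsection{The quadratic model of a Golod ring}

Let $S=k[x_1,\dots,x_e]$, with each $x_i$ of degree $0$ and weight $1$.

\begin{defn}
A commutative graded DG $S$-algebra $C$ is \emph{$2$-linear} if it satisfies the following conditions.
\begin{enumerate}
\item[(L1)] It lives in degrees $\ge0$ and orders $\ge0$, and it is equal to $k$ in order $0$.
\item[(L2)] The structure map $S\to C$ extends to a quasi-isomorphism $E\to C$, where $E$ is a bounded complex of finite graded free $S$-modules, $E_0=S$, and $E_i$ is generated in weight $i+1$ for $i\ge1$.
\item[(L3)] $\Tor^C(k,k)$ lives in order $0$ and is finite-dimensional in each degree.
\end{enumerate}
\end{defn}

The next proposition is a form of the theorem of Avramov \cite{AvramovGolod} and L\"ofwall \cite{Lofwall} that the homotopy Lie algebra of a Golod ring is free in degrees $\ge2$.
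We derive it directly from the Poincar\'e series.

\begin{prop}\label{golod}
The quadratic model $C$ of a complete Golod ring $R$ is $2$-linear.
\end{prop}

\begin{proof}
Condition (L1) is clear, and (L3) is part of Lemma \ref{diagonal}.
Put $H_j=\H_j(\overline C)$.
For $j\ge1$ this space lives in orders $\ge1$; let $a_j$ be the dimension of its part of order one.

\begin{claim}\label{survive}
Let $j\ge1$. If $H_{j-1}$ vanishes in orders $\ge3$, then $a_j\le h_j$.
\end{claim}

By Lemma \ref{lift}(2), each cycle of $\overline C$ of degree $j$ and order one lifts to a cycle of $P\otimes_Qk$.
The boundaries of $P\otimes_Qk$ lie in the second step of its filtration.
So linearly independent cycles lift to linearly independent classes in $\H_j(P\otimes_Qk)=\Tor^Q_j(R,k)$.
This proves the claim.

\begin{claim}\label{linear}
For each $j\ge1$, the space $H_j$ lives in order one.
\end{claim}

Suppose not, and let $i\ge1$ be the least degree in which the claim fails.
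Filtering the bar construction of $\overline C$ by the number $p$ of tensor factors gives a spectral sequence
$$
E^1=\bigoplus_{p\ge0}(\Sigma H_{\ge1})^{\otimes p}\ \Longrightarrow\ \Tor^{\overline C}(k,k).
$$
Its differentials preserve the weight, lower the total degree by one, and lower $p$.

Let $0\ne z\in H_i$ have order $m\ge2$.
Then $\Sigma z$ is a permanent cycle of degree $i+1$ and weight $i+m$.
By Lemma \ref{diagonal} it does not survive, so it is hit by an element with $p\ge2$, of degree $i+2$ and weight $i+m$.
In $E^1$, an element with $p\ge2$ and of degree $i+2$ involves only the spaces $H_j$ with $j<i$.
These live in order one, so such an element has weight $i+2$.
Hence $m=2$.

This shows two things.
First, $H_i$ vanishes in orders $\ge3$, so Claim \ref{survive} gives $a_j\le h_j$ for $1\le j\le i+1$.
Second, a non-zero differential leaves the part of the spectral sequence of degree and weight $i+2$.
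On $E^1$, the dimension of that part is the coefficient of $t^{i+2}$ in $(1-\sum a_jt^{j+1})^{-1}$.
Therefore $\dim_k\Tor^{\overline C}_{i+2}(k,k)$ is strictly less than the coefficient of $t^{i+2}$ in $(1-\sum h_jt^{j+1})^{-1}$.
This contradicts Lemma \ref{diagonal}, as $R$ is Golod, and Claim \ref{linear} follows.

Now $C$ is a complex of finite graded free $S$-modules in degrees $\ge0$.
It is thus the direct sum of a contractible complex and a minimal complex $E$, with $E_0=S$ and $E\otimes_Sk\cong\H(\overline C)$.
By the two claims, $E_j$ is generated in weight $j+1$ and has rank at most $h_j$ for $j\ge1$.
Since $h_j=0$ for $j>e$, condition (L2) holds.
\end{proof}

\subsection{The derived quadratic scheme}\label{derived}

In this subsection $C$ is any $2$-linear DG algebra, and $X=\Proj\H_0(C)\subseteq\PP^{e-1}_k$.
The weight zero parts of the DG algebras $C[x_i^{-1}]$ glue to a derived scheme $\X$ whose underlying classical scheme is $X$.
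Its quasi-coherent derived category $\D(\X)$ is the quotient of the derived category of graded DG $C$-modules by the modules whose homology is $S_+$-torsion.
We denote the image of $N$ in $\D(\X)$ by $\widetilde N$.
The objects $\OO(j)=\widetilde{C(j)}$ with $j\in\ZZ$ form a set of compact generators, and $\Perf(\X)$ is the subcategory of compact objects.

Let $D$ be the \v Cech complex $\bigoplus S_{x_i}\to\bigoplus S_{x_ix_j}\to\cdots$, starting in degree $0$, and let $K=\Sigma^{-1}\operatorname{cone}(S\to D)$ be the complex computing local cohomology.
For each $N$ there is an exact triangle
\refstepcounter{thm}
\begin{equation}\label{cech}
K\otimes_SN\to N\to D\otimes_SN\to,
\end{equation}
and for semifree $N'$ one has
\begin{equation}\label{hom}
\Hom_{\D(\X)}(\widetilde{N'},\Sigma^p\widetilde N(w))=\H_{-p}\Hom_C(N',D\otimes_SN)_w.
\end{equation}
The last subscript denotes the weight.

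Let $U=C\otimes_kV$ be the minimal semifree resolution of $k$ over $C$.
By (L3), the part $V_n$ of $V$ of degree $n$ is finite-dimensional and has weight $n$; also $V_0=k$.
The DG submodule $U^{<n}=C\otimes V_{<n}$ has quotient $U^{\ge n}=C\otimes V_{\ge n}$.
For $n\ge0$ we put
$$
N_n=\Sigma^{-n}U^{\ge n}(n),\qquad L_n=\Sigma^{1-n}U^{<n}(n),\qquad T_n=\widetilde{N_n}.
$$
Then $N_n$ has a basis of order $0$ in degrees $\ge0$, and $L_n$ has a finite basis of order $-1$ in degrees $\le0$.
There is an exact triangle
\begin{equation}\label{triangle}
\Sigma^{-n}k(n)\to N_n\to L_n\to.
\end{equation}
So $T_n\cong\widetilde{L_n}$ is perfect, and $T_0=0$.

\begin{prop}\label{silting}
For all $a,b\ge0$ the following hold.
\begin{enumerate}
\item[$(1)$] The homology of $K\otimes_SN_b$ lives in orders $\le0$.
\item[$(2)$] $\Hom_{\D(\X)}(T_a,\Sigma^pT_b(w))=0$ for $p>0$ and $w\ge0$.
\item[$(3)$] $\H_{-1}\Hom_C(N_a,N_b)_w=0$ for $w\ge0$.
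\item[$(4)$] The map $\H_0\Hom_C(N_a,N_b)_0\to\Hom_{\D(\X)}(T_a,T_b)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The homology of $K$ is $\H^e_{S_+}(S)$.
It sits in degree $-e$ and weights $\le-e$, hence in orders $\le0$.
The generators of $E$ in (L2) have order $0$ or $1$, so the homology of $K\otimes_SC$ lives in orders $\le1$.
As $L_b$ has a finite basis of order $-1$, the homology of $K\otimes_SL_b$ lives in orders $\le0$.
Since $K\otimes_Sk\simeq k$, the assertion follows from \eqref{triangle}.

(2) By \eqref{cech} and \eqref{hom} there is an exact sequence
$$
\H_{-p}\Hom_C(L_a,N_b)_w\to\Hom(T_a,\Sigma^pT_b(w))\to\H_{-p-1}\Hom_C(L_a,K\otimes_SN_b)_w.
$$
The left term is zero, because $L_a$ is generated in degrees $\le0$ and $N_b$ lives in degrees $\ge0$.
The right term has order $w+p+1\ge2$, so it is zero by (1) and Lemma \ref{order}.

(3), (4) Put $Z=\Hom_C(N_a,K\otimes_SN_b)$.
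Its homology lives in orders $\le0$, again by (1) and Lemma \ref{order}.
We have exact sequences
$$
\H_{-p}(Z)_w\to\H_{-p}\Hom_C(N_a,N_b)_w\to\Hom(T_a,\Sigma^pT_b(w))\to\H_{-p-1}(Z)_w.
$$
For $p=1$ and $w\ge0$, the first term has positive order and the third vanishes by (2).
This gives (3).
For $p=w=0$ the last term has order one, which gives (4).
\end{proof}

\begin{lem}\label{generate}
Put $d=\dim X+1$.
Then $T_1,\dots,T_d$ generate $\Perf(\X)$ as a thick subcategory.
\end{lem}

\begin{proof}
The object $T_n\cong\widetilde{L_n}$ has a finite filtration with factors $\Sigma^{j+1-n}\OO(n-j)\otimes V_j$ for $0\le j<n$.
Since $V_0=k$, induction on $n$ shows that $\OO(n)$ belongs to the thick subcategory generated by $T_1,\dots,T_n$.
By \cite{Neeman}, it remains to show that $\mathcal N\in\D(\X)$ is zero whenever $\Hom(\OO(j),\Sigma^p\mathcal N)=0$ for all $p$ and for $1\le j\le d$.

For this we may extend the field and assume that $k$ is infinite.
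Choose $d$ linear forms with no common zero on $X$.
Their Koszul complex over $C$ is zero in $\D(\X)$.
Its twists show that $\OO(1),\dots,\OO(d)$ generate every $\OO(j)$.
Hence $\mathcal N=0$.
\end{proof}

\begin{lem}\label{small}
If $k$ is algebraically closed, then $X$ is small.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the complex of vector bundles on $\PP^{e-1}$ associated with $E$ in (L2).
It is exact outside $X$, since $\H(E)=\H(C)$ is a module over $\H_0(C)$.
Being bounded, it is locally split exact there.

Let $\Lambda$ be a linear subspace with $X\cap\Lambda$ finite.
The homology sheaves of $\mathcal E(1)|_\Lambda$ have finite support, and the zeroth one is $\OO_{X\cap\Lambda}(1)$.
So the zeroth hypercohomology of this complex is $\H^0(\OO_{X\cap\Lambda}(1))$.
Its term in degree $0$ is $\OO_\Lambda(1)$, and its term in degree $i\ge1$ is a direct sum of copies of $\OO_\Lambda(-i)$.
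As $\H^i(\OO_\Lambda(-i))=0$ for $i\ge1$, the space $\H^0(\OO_\Lambda(1))$ maps onto the zeroth hypercohomology.
\end{proof}

\begin{prop}\label{count}
Let $m\ge\dim X+1$, and put $T=\bigoplus_{n=0}^mT_n$ and $\Gamma=\End_{\D(\X)}(T)$.
\begin{enumerate}
\item[$(1)$] The $k$-algebra $\Gamma$ is finite-dimensional, and restricting the summands of $T$ to $X$ gives an isomorphism $K_0(\Gamma)\cong\KH_0(X)$.
\item[$(2)$] One has $\rank K_0(\Gamma)\le\chi(X)\le e$. The first inequality is an equality if $k$ is algebraically closed.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The spaces $\Hom(\OO(i),\Sigma^p\OO(j))$ are hypercohomology groups of twists of $\mathcal E$, so they are finite-dimensional.
Hence so is $\Gamma$.
Let $\mathbf\Gamma$ be the derived endomorphism algebra of $T$.
By Lemma \ref{generate} and \cite{Keller}, we have $\Perf(\X)\simeq\Perf(\mathbf\Gamma)$.
Proposition \ref{silting}(2) says that $\H_i(\mathbf\Gamma)=0$ for $i<0$, and $\H_0(\mathbf\Gamma)=\Gamma$.
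So Lemma \ref{kh}(1),(2) gives
$$
\KH_0(\X)\cong\KH_0(\mathbf\Gamma)\cong K_0(\Gamma/\rad\Gamma)\cong K_0(\Gamma),
$$
and the class of a summand of $T$ corresponds to that of the associated projective $\Gamma$-module.

On the other hand, the restriction maps $\KH(\X)\to\KH(X)\to\KH(X_\red)$ are equivalences.
Indeed, Lemma \ref{kh}(2) shows this on the standard affine charts and their intersections, and Lemma \ref{kh}(3) then shows it globally.

(2) Suppose that $k$ is algebraically closed.
By Lemma \ref{small} the scheme $X_\red$ is small.
So (1) and Proposition \ref{euler} give $\rank K_0(\Gamma)=\chi(X)\le s(X_\red)\le e$.

In general, let $\bar k$ be an algebraic closure of $k$.
Then $C\otimes_k\bar k$ is $2$-linear, and the algebra that it yields in place of $\Gamma$ is $\Gamma\otimes_k\bar k$.
The latter has at least as many simple modules as $\Gamma$, so the inequalities follow from the first case.
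\end{proof}

\subsection{The summands of the syzygies}

Let $\mathcal S(R)$ be the category of direct summands of finite direct sums of syzygies of $k$.
If $R$ is Henselian, its split Grothendieck group $K_0(\mathcal S(R))$ is free on the classes of the indecomposable objects.
Thus its rank is $\sigma(R)$.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a Henselian Golod local ring with quadratic scheme $X$.
There is an isomorphism
$$
K_0(\mathcal S(R))/\ZZ[k]\ \cong\ \KH_0(X)
$$
which sends $[\Omega^nk]$ to $\sum_{j=0}^{n-1}(-1)^{n-1-j}\beta_j[\OO_X(n-j)]$.
Every indecomposable object of $\mathcal S(R)$ is a direct summand of $\Omega^nk$ for some $n\le\dim X+1$.
\end{thm}

\begin{proof}
For an $R$-module $M$, the rings $\End_R(M)$ and $\End_{\widehat R}(\widehat M)$ have the same quotient modulo $\m$, and idempotents lift from this quotient to both.
So completion induces a bijection between the isomorphism classes of indecomposable summands of $M$ and those of $\widehat M$.
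We may therefore assume that $R$ is complete.

Let $P$ be the minimal model of $R$ and $C=\gr P$.
Then $C$ is $2$-linear by Proposition \ref{golod}, and $\Proj\H_0(C)=X$.
We use the notation of Subsections \ref{models} and \ref{derived}.
DG $P$-modules are filtered by the powers of $\a$.

\setcounter{claim}{0}
\begin{claim}\label{resolution}
There is a semifree resolution $G\to k$ over $P$ with $\partial G\subseteq\a G$ and $\gr G=U$.
\end{claim}

Fix a homogeneous basis of $V$, and let $G$ be the free $P$-module on this basis.
Let $G^{<n}$ be the submodule generated by the basis elements of degree $<n$.
We define the differential by induction, starting with $G^{<1}=P$.

Suppose that it is defined on $G^{<n}$, with $\gr G^{<n}=U^{<n}$.
For a basis element $v\in V_n$, its boundary in $U$ is a cycle of $U^{<n}$ of degree $n-1$ and order one.
The group $\H_{n-2}(U^{<n})=\H_{n-2}(U)$ vanishes in positive orders.
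So by Lemma \ref{lift}(2) this cycle lifts to a cycle in $\a G^{<n}$, and we take the lift as $\partial v$.
In this way we obtain $G$ with $\gr G=U$.

By Lemma \ref{lift}(1), every cycle in $\a G$ is a boundary.
A cycle of positive degree lies in $\a G$, since $U$ has no non-zero cycle of order $0$ in positive degree.
Hence $\H(G)=G_0/\n G_0=k$, and the claim is proved.

\smallskip
As $P\to R$ is a quasi-isomorphism, $R\otimes_PG$ is the minimal free resolution of $k$ over $R$.
Consequently $\Sigma^{-n}(G/G^{<n})$ is a semifree resolution of $\Omega^nk$ over $P$, and its associated graded module is $N_n$.
Fix $m\ge\dim X+1$, and put
$$
M=\bigoplus_{n=0}^m\Omega^nk,\qquad A=\bigoplus_{n=0}^m\Sigma^{-n}(G/G^{<n}),\qquad N=\gr A=\bigoplus_{n=0}^mN_n.
$$
Let $T=\widetilde N$ and $\Gamma=\End_{\D(\X)}(T)$, as in Proposition \ref{count}.

\begin{claim}\label{full}
Passing to associated graded maps gives a surjective ring homomorphism $\varphi:\End_R(M)\to\Gamma$.
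\end{claim}

We have $\End_R(M)=\H_0\Hom_P(A,A)$.
The subcomplexes $\Hom_P(A,\a^jA)$ make $\Hom_P(A,A)$ a filtered complex, and its associated graded complex is $\Hom_C(N,N)$.
The latter lives in orders $\ge0$.
Thus $\H_0\Hom_C(N,N)_0$ is the ring of chain endomorphisms of $N$ of degree and weight zero.
Since null-homotopic endomorphisms of $A$ take values in $\a A$, the rule $f\mapsto\gr f$ gives ring homomorphisms
$$
\End_R(M)\to\H_0\Hom_C(N,N)_0\to\Gamma.
$$
The first is surjective by Lemma \ref{lift}(2) and Proposition \ref{silting}(3).
The second is surjective by Proposition \ref{silting}(4).
This proves the claim.

\begin{claim}\label{kernel}
A primitive idempotent $\varepsilon\in\End_R(M)$ satisfies $\varphi(\varepsilon)=0$ if and only if $\varepsilon M\cong k$.
\end{claim}

If $\varepsilon M\cong k$, then $\varepsilon$ factors through the summand $\Omega^0k$ of $M$.
As $T_0=0$, we get $\varphi(\varepsilon)=0$.

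Conversely, suppose that $\varphi(\varepsilon)=0$, and represent $\varepsilon$ by a chain map $f:A\to A$.
Then $\gr f$ is an idempotent endomorphism of $N$, and its image $N'$ satisfies $\widetilde{N'}=0$.
Hence $N'\simeq K\otimes_SN'$.
By Proposition \ref{silting}(1), the group $\H_0(N')$ vanishes in order one.
So for $x\in\n$ and $u\in A_0$, the class of $xf(u)$ in $\n A_0/\n^2A_0$ is a boundary of $N$.
In other words, $xf(u)\in\partial A_1+\n^2A_0$.
Since $M=A_0/\partial A_1$, this means that $\m\varepsilon M\subseteq\m^2M$.
Applying $\varepsilon$ gives $\m\varepsilon M\subseteq\m^2\varepsilon M$, and so $\m\varepsilon M=0$ by Nakayama's lemma.
As $\varepsilon M$ is indecomposable, it is isomorphic to $k$.
This proves the claim.

\smallskip
The ring $\End_R(M)$ is semiperfect, and its indecomposable projective modules correspond to the indecomposable summands of $M$.
Under a surjection of semiperfect rings, the indecomposable projective modules that do not become zero correspond bijectively to the indecomposable projective modules of the quotient.
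So Claims \ref{full} and \ref{kernel} and Proposition \ref{count}(1) give isomorphisms
$$
K_0(\End_R(M))/\ZZ[k]\cong K_0(\Gamma)\cong\KH_0(X).
$$
In particular, the number of isomorphism classes of indecomposable summands of $M$ is the same for all $m\ge\dim X+1$.
Thus all indecomposable objects of $\mathcal S(R)$ already occur for $m=\dim X+1$, and $K_0(\End_R(M))=K_0(\mathcal S(R))$.
The isomorphisms for different $m$ are compatible, and they send $[\Omega^nk]$ to the class of $T_n|_X$.
The filtration of $T_n$ in the proof of Lemma \ref{generate} gives the stated formula for this class.
\end{proof}

Theorem A(1) is contained in Theorem \ref{main}, and Theorem A(2) follows from it and Proposition \ref{count}.
By Lemma \ref{small} and Proposition \ref{euler}, the count takes the following explicit form.

\begin{cor}\label{formula}
Let $R$ be a Henselian Golod local ring with algebraically closed residue field and quadratic scheme $X$.
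The irreducible components $X_1,\dots,X_m$ of $X_\red$ are varieties of minimal degree in their spans, and
$$
\sigma(R)=1+s(X_\red)-\sum_{i=1}^m\delta(X_i).
$$
\end{cor}

\begin{proof}[Proof of Theorem B]
We have $s(X_\red)\le e$ and $\delta(X_i)\ge0$.
By Corollary \ref{formula}, the equality $\sigma(R)=e+1$ holds exactly when $X_\red$ spans $\PP^{e-1}$ and all the defects vanish.
The table shows that the defect is zero precisely for linear spaces, cones over smooth quadrics of even dimension, and cones over the scrolls $S(1,\dots,1)$.
The last are the Segre varieties $\PP^1\times\PP^n$.
\end{proof}

\subsection{Consequences}

We close with some cases in which the count is immediate, and with an application to projective geometry.

\begin{ex}
Let $R=Q/I$ be a complete Golod ring, where $(Q,\n)$ is regular of dimension $e$ and $I\subseteq\n^2$.

(1) If $I\subseteq\n^3$, then $X=\PP^{e-1}$, and so $\sigma(R)=e+1$ for any residue field.
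The Golod ring $Q/\n^3$ shows that the conjectured bound is attained for every $e$.

(2) Let $Q=k[[x_1,\dots,x_e]]$ with $k$ algebraically closed, and let $I$ be generated by monomials.
Then $X_\red$ is a union of torus orbits, and $\chi(X)$ is the number of coordinate points on $X$.
Hence
$$
\sigma(R)=1+\#\{\,i\mid x_i^2\notin I\,\}.
$$

(3) Let $k$ be algebraically closed and $I=(g)$.
Let $r$ be the least number of variables in which the class of $g$ in $\n^2/\n^3$ can be written.
Then Corollary \ref{formula} gives $\sigma(R)=e+1$ if $r$ is even, and $\sigma(R)=e$ if $r$ is odd.

Consider in particular the rings $Q/(xy-zf)$ of \cite[Theorem B]{Takahashi}, where $\n=(x,y,z)$, $e=3$ and $f\in\n$.
Here $\m$ is indecomposable, and $\Omega^2k$ is the direct sum of two maximal Cohen--Macaulay modules of rank one.
Since $\dim X=1$, these two modules, $k$ and $\m$ are all the indecomposable summands of syzygies of $k$.
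So the two modules are isomorphic if $X$ is a smooth conic, and they are not isomorphic if $X$ is a pair of lines.
\end{ex}

Recall that a vector bundle is \emph{tilting} if it generates the perfect complexes and has no self-extensions of positive degree.

\begin{cor}
Let $Z\subseteq\PP^N_k$ be a $2$-regular closed subscheme, not necessarily reduced, with homogeneous coordinate ring $B$.
Then
$$
\bigoplus_{n=1}^{\dim Z+1}\widetilde{\Omega^n_Bk}\,(n)
$$
is a tilting bundle on $Z$.
\end{cor}

\begin{proof}
Replacing $\PP^N$ by the span of $Z$, we may assume that the ideal of $Z$ is zero or has a $2$-linear resolution.
Then $B$ is Koszul by \cite{BF}, so it is a $2$-linear DG algebra concentrated in degree $0$.
For $C=B$ we have $\X=Z$, and $T_n$ is the vector bundle $\widetilde{\Omega^n_Bk}\,(n)$.
Now apply Proposition \ref{silting}(2) and Lemma \ref{generate}.
\end{proof}

For $Z=\PP^N$ this is Beilinson's theorem \cite{Beilinson}.
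Tilting bundles on chains of projective lines, which are $2$-regular in a suitable embedding, were constructed by Burban \cite{Burban}.

\end{document}
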